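\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{obs}{Observation}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\prm}{pm}

\title{A Short Proof of the Asymptotics of Pattern Avoidance in the Klazar Set Partition Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gunby and P\'alv\"olgyi showed that the number of set partitions of $[n]$ avoiding a pattern of permutability $d\geq1$ is $n^{n(1-1/d)}$, up to an exponential factor. We give a short proof that relies on no earlier theorem about patterns. A partition is encoded by a set of points in a grid of fixed dimension, and the point sets that arise are counted by a single recurrence. We also deduce the corresponding theorem for tuples of permutations.
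\end{abstract}

\section{Introduction}
How many objects of size $n$ remain once a pattern is forbidden? For permutations, the answer is at most exponentially many. This was the Stanley-Wilf Conjecture, and it was settled in two steps: Klazar \cite{K3} reduced it to an extremal problem on $0$-$1$ matrices, and Marcus and Tardos \cite{MT} solved that problem.

For set partitions, under the containment order introduced by Klazar \cite{K}, the answer depends on the pattern. The patterns with at most exponential growth were identified by Klazar and Marcus \cite{KM} and by Balogh, Bollob\'as, and Morris \cite{BBM}. Gunby and P\'alv\"olgyi \cite{GP} then found the growth rate for every pattern, up to an exponential factor, and derived a similar result for tuples of permutations. Since the blocks of a partition can have any size, all of these proofs pass through an extremal theorem for ordered hypergraphs with edges of unbounded size.

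This paper gives a simpler proof of the theorem of Gunby and P\'alv\"olgyi, based on two ideas. First, we read each block through a sliding window of fixed length. This turns a partition into a subset of a grid of fixed dimension, and treats large and small blocks alike. Second, we apply the Marcus-Tardos argument directly to the \emph{number} of such subsets, so that the extremal step and the counting step become one.

\section{Definitions and Preliminary Results}
We write $[n]=\{1,\ldots,n\}$, and $S_n$ for the set of permutations of $[n]$. For sets of integers, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$. Our notation for partitions follows \cite{GP}.

\begin{defn}
A set partition $\rho$ of $[n]$ \emph{contains} a set partition $\pi$ of $[p]$ if there are $x_1<\cdots<x_p$ in $[n]$ such that $x_i$ and $x_j$ share a block of $\rho$ exactly when $i$ and $j$ share a block of $\pi$. If there are none, $\rho$ \emph{avoids} $\pi$. The number of partitions of $[n]$ avoiding $\pi$ is denoted by $B_n(\pi)$.
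\end{defn}

\begin{defn}
Let $\sigma_1,\ldots,\sigma_d\in S_k$, and let $\sigma_0$ be the identity. Then $[\sigma_1,\ldots,\sigma_d]$ is the partition of $[(d+1)k]$ with blocks
\[\{ak+\sigma_a(i):0\leq a\leq d\},\qquad i\in[k].\]
The \emph{permutability} $\prm(\pi)$ is the least $d\geq0$ for which $\pi$ is contained in a partition of this form.
\end{defn}
For example, $[21,12]$ has blocks $\{1,4,5\}$ and $\{2,3,6\}$. Permutability is finite, since taking all $\sigma_a$ to be the identity, with $d$ and $k$ large, gives a partition containing any prescribed $\pi$.

We will look at partitions at a coarse scale $m\in\mathbb{Z}^+$.
\begin{defn}
The \emph{trace} of a block $T$ is the set $\overline T=\{\lceil x/m\rceil:x\in T\}$.
\end{defn}

\begin{prop}\label{lift}
Let $\sigma_1,\ldots,\sigma_d\in S_k$, and let $T_1,\ldots,T_k$ be distinct blocks of $\rho$. Suppose that there are sets $Y_1<\cdots<Y_{(d+1)k}$ such that $\overline{T_i}$ meets $Y_{ak+\sigma_a(i)}$ for all $i\in[k]$ and $0\leq a\leq d$. Then $\rho$ contains $[\sigma_1,\ldots,\sigma_d]$. In particular, this holds if the $k$ traces have $(d+1)k$ elements in common.
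\end{prop}
\begin{proof}
For $p=ak+\sigma_a(i)$, choose $x_p\in T_i$ with $\lceil x_p/m\rceil\in Y_p$. The $x_p$ increase with $p$ and form the required copy. For the last assertion, take the $Y_p$ to be singletons.
\end{proof}

\section{Old and New Results}
The three theorems of this section are Theorems 3.1, 3.2 and 3.4 of \cite{GP}. Our contribution is the proof of the second, which is the main one.

\begin{thm}\label{lowerbound}
If $\prm(\pi)=d\geq1$, then for some $c_1=c_1(\pi)>0$ and all $n\geq1$,
\[B_n(\pi)\geq c_1^nn^{n\left(1-\frac1d\right)}.\]
\end{thm}

\begin{thm}\label{mainthm}
If $\prm(\pi)=d\geq1$, then for some $c_2=c_2(\pi)$ and all $n\geq1$,
\[B_n(\pi)\leq c_2^nn^{n\left(1-\frac1d\right)}.\]
If $\prm(\pi)=0$, then $B_n(\pi)\leq c_2^n$ for some $c_2=c_2(\pi)$.
\end{thm}

\begin{defn}
A tuple $(\tau_1,\ldots,\tau_d)$ of permutations of $[n]$ \emph{contains} a tuple $(\sigma_1,\ldots,\sigma_d)$ of permutations of $[k]$ if there are $x_1<\cdots<x_k$ such that, for every $a$, the sequence $\tau_a(x_1),\ldots,\tau_a(x_k)$ is ordered like $\sigma_a$. The number of tuples $(\tau_1,\ldots,\tau_d)$ for which this fails is denoted by $S_n^d(\sigma_1,\ldots,\sigma_d)$.
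\end{defn}

\begin{thm}\label{permthm}
Let $d\geq1$, $k\geq2$ and $\sigma_1,\ldots,\sigma_d\in S_k$. For some $c_1,c_2>0$ and all $n\geq1$,
\[c_1^nn^{n\frac{d^2-1}{d}}\leq S_n^d(\sigma_1,\ldots,\sigma_d)\leq c_2^nn^{n\frac{d^2-1}{d}}.\]
\end{thm}

The proof of Theorem \ref{mainthm} in \cite{GP} has four stages. A triple induction bounds the size of a uniform hypergraph avoiding the pattern. A second recurrence bounds the weight (the sum of the edge sizes) of a nonuniform one, with the case $\prm(\pi)=1$ quoted from \cite{BBM,KM}. An argument quoted from \cite{K2} then counts these hypergraphs. Finally, an optimization over block sizes counts the partitions that contract to each of them.

Zhang \cite{Z} proposed a shorter route to the weight bound, which quotes the extremal theorem for multidimensional matrices \cite{GT,KM} and an inequality of Klazar \cite{K4}. The last two stages are still needed on that route. Contraction has also been used to count avoiders in settings where all blocks have the same fixed size, by Cibulka and Kyn\v{c}l \cite{CK} and by Anastos, Jin, Kwan, and Sudakov \cite{AJKS}.

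Our proof consists of one recurrence (Lemma \ref{recurrence}) and one encoding (Lemmas \ref{windows} and \ref{decode}). It needs no weight bound, no optimization and no separate argument for $d=1$, and it does not assume the Marcus-Tardos Theorem in any dimension. The ideas that we borrow are credited where they appear.

\section{Proof of Theorem \ref{lowerbound}}
We use the construction of \cite{GP}. Let $q=\lceil n/d\rceil$, so that $q\leq n\leq dq<n+d$. The $q!^{d-1}$ partitions $[\tau_1,\ldots,\tau_{d-1}]$ with $\tau_a\in S_q$ avoid $\pi$, because $\prm(\pi)=d$. Hence so do their restrictions to $[n]$. Each restriction arises at most $q^{dq-n}\leq n^d$ times, since every deleted element shares a block with an element of $[q]$. As $q!\geq(q/e)^q\geq(ed)^{-n}n^{n/d}$ and $n\leq2^n$, we obtain
\[B_n(\pi)\geq\frac{q!^{d-1}}{n^d}\geq(2ed)^{-dn}n^{n\left(1-\frac1d\right)}.\]

\section{Grid Avoidance}
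In this section and the next, $\ell\geq1$ and $K\geq2$ are fixed integers.

\begin{defn}
A set $A\subseteq\mathbb{Z}^\ell$ \emph{shatters} a set of coordinates $J\subseteq[\ell]$ if there are intervals $I_j^1<\cdots<I_j^K$, for each $j\in J$, with the following property: for every $f:J\to[K]$, some $w\in A$ satisfies $w_j\in I_j^{f(j)}$ for all $j\in J$. We call $A$ \emph{$d$-flat} if it shatters no set of $d+1$ coordinates. Define $g_d(s)$ by letting $2^{g_d(s)}$ be the number of $d$-flat subsets of $[s]^\ell$.
\end{defn}
In the language of \cite{KM}, $A$ shatters $J$ when its projection to $J$ contains a $K$-grid.

\begin{obs}
The following are immediate from the definition.
\begin{enumerate}
\item[(a)] All $2^{|A|}$ subsets of a $d$-flat set $A\subseteq[s]^\ell$ are $d$-flat. Hence $|A|\leq g_d(s)$.
\item[(b)] A set is $0$-flat exactly when each coordinate takes fewer than $K$ values on it. Such a set has fewer than $K^\ell$ points, so $g_0(s)\leq K^\ell\log_2(s^\ell+1)$.
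\end{enumerate}
\end{obs}

\begin{thm}\label{flatthm}
For every fixed $d\geq1$, we have $g_d(s)=O(s^d)$.
\end{thm}

The division into cubes and the pigeonhole argument below come from \cite{MT}. Working with all projections at once and inducting on $d$ comes from \cite[Lemma 6.1]{GP}, which follows \cite{MP}. Counting sets through their contractions comes from \cite{K3}. Observation (a) is what lets us combine these in one inequality.

\section{Proof of Theorem \ref{flatthm}}
\begin{lemma}\label{recurrence}
For all $d,s,t\geq1$, with $C_t=(Kt)^\ell2^{t^\ell}$,
\[g_d(ts)\leq\bigl(1+g_{d-1}(t)\bigr)g_d(s)+C_ts^d.\]
\end{lemma}
\begin{proof}
Let $A\subseteq[ts]^\ell$ be $d$-flat. Cut $[ts]^\ell$ into cubes of side $t$, indexed by $u\in[s]^\ell$ in the natural way. The \emph{content} of a cube is the part of $A$ inside it, translated to a subset of $[t]^\ell$. The set $A'\subseteq[s]^\ell$ of cubes with nonempty content is $d$-flat, since intervals showing that $A'$ shatters $J$ can be enlarged by a factor of $t$ to show that $A$ does.

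Call a cube \emph{heavy} if its content is not $(d-1)$-flat. For every $X\subseteq[t]^\ell$ that is not $(d-1)$-flat, fix a set $J(X)$ of $d$ coordinates that it shatters. Put two heavy cubes in the same class if they have the same content $X$ and their indices agree on $J(X)$. There are at most $2^{t^\ell}s^d$ classes.

We claim that each class is a $0$-flat subset of $[s]^\ell$. If not, it has $K$ cubes whose indices are distinct in some coordinate $j$, and necessarily $j\notin J(X)$. The parts of $A$ in these cubes have identical projections to $J(X)$, so they all shatter $J(X)$ using the same intervals. In coordinate $j$, they lie in $K$ disjoint intervals. Thus $A$ shatters $J(X)\cup\{j\}$, a contradiction. By Observation (b), there are therefore at most $K^\ell2^{t^\ell}s^d$ heavy cubes.

Now $A$ is determined by the following data.
\begin{enumerate}
\item The set $A'$. There are at most $2^{g_d(s)}$ choices.
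\item For each cube in $A'$, its content if it is not heavy, and the empty set as a marker if it is. Each entry is a $(d-1)$-flat subset of $[t]^\ell$, and $|A'|\leq g_d(s)$ by Observation (a). So there are at most $2^{g_{d-1}(t)g_d(s)}$ choices.
\item The contents of the heavy cubes. There are at most $2^{t^\ell}$ choices for each, and so at most $2^{C_ts^d}$ in all.
\end{enumerate}
Multiplying the three bounds proves the lemma.
\end{proof}

We now prove Theorem \ref{flatthm} by induction on $d$. We have $g_{d-1}(t)=o(t^d)$, by Observation (b) if $d=1$ and by the inductive hypothesis otherwise. Fix $t\geq2$ with $1+g_{d-1}(t)\leq t^d/2$. Lemma \ref{recurrence} gives
\[\frac{g_d(ts)}{(ts)^d}\leq\frac12\cdot\frac{g_d(s)}{s^d}+C_t,\]
so $g_d(s)/s^d$ is bounded as $s$ runs over the powers of $t$. Since $g_d$ is nondecreasing, the theorem follows.

\section{Proof of Theorem \ref{mainthm}}
Replacing $\pi$ by a partition that contains it cannot decrease $B_n(\pi)$. So we may assume that $\pi=[\sigma_1,\ldots,\sigma_d]$, with $d\geq1$ and $\sigma_a\in S_k$. This also covers permutability $0$, as a partition into $k$ singletons is contained in $[\sigma_1]$. Set
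\[s=\lceil n^{1/d}\rceil,\qquad m=\lceil n^{1-1/d}\rceil,\qquad\ell=(d+1)k+1,\qquad K=k^2+2.\]
Since $sm\geq n$, the traces at scale $m$ of the blocks of a partition of $[n]$ are subsets of $[s]$.

\begin{defn}
Let $T$ be a block with trace $\{z_1<\cdots<z_r\}$, and put $z_i=z_r$ for $i>r$. The \emph{windows} of $T$ are the points
\[(z_i,z_{i+1},\ldots,z_{i+\ell-1})\in[s]^\ell,\qquad1\leq i\leq r.\]
For a partition $\rho$ of $[n]$, let $W(\rho)$ be the set of all windows of its blocks.
\end{defn}
For example, if $\ell=3$, the trace $\{2,5,6,9\}$ gives the windows $(2,5,6)$, $(5,6,9)$, $(6,9,9)$ and $(9,9,9)$. In general, every window is a nondecreasing sequence, and any two windows of the same block are comparable coordinatewise. The last window of a block is its only constant one. A block $T$ has at most $|T|$ windows, so $|W(\rho)|\leq n$.

We first show that Theorem \ref{flatthm} applies to $W(\rho)$. The outermost intervals will serve to separate the coordinates, much as extra edges do in \cite{Z}. Bundles of intervals will supply distinct blocks, in the spirit of the blow-ups of \cite{K4,KM}.

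\begin{lemma}\label{windows}
If $\rho$ avoids $\pi$, then $W(\rho)$ is $d$-flat.
\end{lemma}
\begin{proof}
Suppose that $W(\rho)$ shatters $\{j_0<\cdots<j_d\}$. For each $a\in[d]$, some window $w$ has $w_{j_{a-1}}$ in the last interval of coordinate $j_{a-1}$ and $w_{j_a}$ in the first interval of coordinate $j_a$. Discard the first and last interval of every coordinate. Since $w_{j_{a-1}}\leq w_{j_a}$, the $k^2$ remaining intervals of $j_{a-1}$ all precede the $k^2$ remaining intervals of $j_a$.

We thus have an increasing sequence of $(d+1)k^2$ intervals. Taking unions of $k$ consecutive intervals at a time gives sets $Y_1<\cdots<Y_{(d+1)k}$, where $Y_{ak+1},\ldots,Y_{ak+k}$ come from coordinate $j_a$.

Fix $i\in[k]$. For each $h\in[k]$, shattering provides a window $w$ such that
\begin{itemize}
\item $w_{j_0}$ lies in the $h$-th interval of $Y_i$ from the left, and
\item $w_{j_a}$ lies in the $h$-th interval of $Y_{ak+\sigma_a(i)}$ from the right, for every $a\in[d]$.
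\end{itemize}
As $h$ grows, $w_{j_0}$ strictly increases and $w_{j_1}$ strictly decreases. So these $k$ windows are pairwise incomparable, and no two belong to the same block. Hence at least $k$ blocks have a trace meeting $Y_{ak+\sigma_a(i)}$ for all $0\leq a\leq d$.

For $i=1,\ldots,k$ in turn, we can therefore choose such a block $T_i$ different from those chosen before. By Proposition \ref{lift}, $\rho$ contains $\pi$.
\end{proof}

Next we rebuild the traces from their overlapping windows, as one reads a word from a walk in a de Bruijn graph.

\begin{lemma}\label{decode}
For each $W\subseteq[s]^\ell$, at most $(4km)^n$ partitions $\rho$ of $[n]$ avoid $\pi$ and have $W(\rho)=W$.
\end{lemma}
\begin{proof}
We may assume that there is such a $\rho$, so $|W|\leq n$. Call $w'\in W$ a \emph{successor} of $w\in W$ if $w'$ begins with $w_2,\ldots,w_\ell$.

Every $w\in W$ has at most $k$ successors. Indeed, if $w_2,\ldots,w_\ell$ are not all distinct, there is at most one, because a window stays constant once it repeats an entry. If they are distinct, every successor belongs to a block whose trace contains these $(d+1)k$ numbers. There are fewer than $k$ such blocks by Proposition \ref{lift}, and each has only one window beginning with $w_2$.

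Given $W$, the partition $\rho$ is determined by the following data.
\begin{enumerate}
\item The multiset of the first windows of the blocks. It consists of at most $n$ elements of $W$, so there are at most $\binom{n+|W|}{n}\leq4^n$ choices. Number the blocks in lexicographic order of their first windows, breaking ties arbitrarily.
\item For each block in turn, the successors that lead from its first window, through its other windows, to its constant window. There are at most $n$ steps in total, so they can be recorded by a word in $[k]^n$. We now know the trace of every numbered block.
\item For each $x\in[n]$, the number of the block containing $x$. The trace of that block contains $\lceil x/m\rceil$. As the blocks are disjoint, at most $m$ of them have this property. So there are at most $m^n$ choices.\qedhere
\end{enumerate}
\end{proof}

By Lemmas \ref{windows} and \ref{decode},
\[B_n(\pi)\leq2^{g_d(s)}(4km)^n.\]
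Since $s^d\leq2^dn$, Theorem \ref{flatthm} gives $g_d(s)=O(n)$. Since $m\leq2n^{1-1/d}$, this proves Theorem \ref{mainthm}.

\begin{rem}
The weight bound \cite[Theorem 5.2]{GP}, which we did not use, also follows. Let $s$ be arbitrary, and let $G$ be a family of distinct nonempty subsets of $[s]$, no $k$ of which are arranged like the traces in Proposition \ref{lift}. The proof of Lemma \ref{windows} shows that the set $W$ of their windows is $d$-flat. A member of size less than $\ell$ is determined by its first window. A member of size $r\geq\ell$ has $r-\ell+1\geq r/\ell$ strictly increasing windows, and each such window belongs to at most $k-1$ members. Hence
\[\sum_{E\in G}|E|\leq\ell|W|+\ell(k-1)|W|\leq k\ell g_d(s)=O(s^d).\]
\end{rem}

\section{Proof of Theorem \ref{permthm}}
The upper bound is deduced as in \cite{GP}. All blocks of $[\sigma_1,\ldots,\sigma_d]$ and of $[\tau_1,\ldots,\tau_d]$ have size $d+1$. So a copy of the former in the latter consists of $k$ whole blocks, and their least elements show that $(\tau_1,\ldots,\tau_d)$ contains $(\sigma_1,\ldots,\sigma_d)$. By the previous section,
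\[S_n^d(\sigma_1,\ldots,\sigma_d)\leq B_{(d+1)n}([\sigma_1,\ldots,\sigma_d])\leq2^{O(n)}n^{n\frac{d^2-1}{d}}.\]

The lower bound amounts to an estimate on random orders that goes back to Brightwell \cite{B}, and we include a proof for completeness. Reversing the order of the values of $\sigma_a$ and of $\tau_a$ preserves containment, so we may assume that $\sigma_a(1)<\sigma_a(2)$ for all $a$. Let $r=\lceil n^{1/d}\rceil$, and take $n$ independent uniform points of the real cube $(0,dr)^{d+1}$, with coordinates numbered $0,\ldots,d$. When the points are sorted by coordinate $0$, the other coordinates define a uniformly random $d$-tuple of permutations. This tuple avoids $(\sigma_1,\ldots,\sigma_d)$ if the points are pairwise incomparable.

Consider the unit cubes $u+(-1,0)^{d+1}$ with $u_1,\ldots,u_d\in[r]$ and $u_0+\cdots+u_d=dr+1$. There are $r^d\geq n$ of them, all inside $(0,dr)^{d+1}$. Since the vectors $u$ have equal sums, points in different cubes are incomparable. The probability that $n$ fixed cubes receive one point each is $n!/(dr)^{(d+1)n}$. Therefore
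\[S_n^d(\sigma_1,\ldots,\sigma_d)\geq\frac{n!^{d+1}}{(dr)^{(d+1)n}}\geq(2ed)^{-(d+1)n}n^{n\frac{d^2-1}{d}}.\]

\section{Further Directions}
Our proof gives a poor value of $c_2$. Lemma \ref{recurrence} classifies heavy cubes by their entire content, which costs an exponential each time $d$ increases. For a $(d+1)$-dimensional permutation matrix of side $k$, with $d$ fixed, the extremal constant is known to be $2^{O(k)}$ \cite{GT}. It would be interesting to find the true dependence on $K$ and $\ell$ in Theorem \ref{flatthm}, and to see whether the window encoding can give $c_2=2^{O(k)}$ in Theorem \ref{mainthm}.

\end{document}
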